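\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,noend,noline,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\switch}{\mathbb{S}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\muhat}{\hat{\boldsymbol{\mu}}}
\newcommand{\epshat}{\hat{\boldsymbol{\eps}}}

\title{Approximating the Distance to Monotonicity:\\ A Short Proof by Random Switching}
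\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pallavoor, Raskhodnikova, and Waingarten that the distance to monotonicity of a function $f\colon\cube\to\{0,1\}$, promised to be at least $\alpha$, can be approximated within a factor of $\widetilde O(\sqrt n)$ with $\mathrm{poly}(n,1/\alpha)$ nonadaptive queries. Our algorithm averages a single local statistic, makes $O(n^{5/2}/\alpha)$ queries, and achieves the ratio $14\sqrt n$. Most of the difficulty of the theorem lies in the robust directed isoperimetric inequality of Khot, Minzer, and Safra. We prove this inequality from scratch, with constant $1/\pi$, in less than two pages. The proof shows that when $f$ is sorted along the dimensions in a random order, any $k$ edges with a common endpoint undergo at most $\frac\pi2\sqrt k$ swaps in expectation.
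\end{abstract}

\section{Introduction}\label{sec:intro}

A property tester~\cite{RS96,GGR98} reads a small part of its input and tells inputs that have a property from inputs that are far from it. Since a tester may reject an input with only a few errors, it is often more useful to estimate how far the input is from the property. This task, distance approximation, was introduced together with tolerant testing by Parnas, Ron, and Rubinfeld~\cite{PRR06}.

We consider distance approximation for monotonicity. Write $x\preceq y$ if $x_i\le y_i$ for every $i\in[n]$, and call $f\colon\cube\to\{0,1\}$ \emph{monotone} if $x\preceq y$ implies $f(x)\le f(y)$. Let $\eps_f$ be the smallest fraction of values of $f$ that must be changed to make it monotone. Constant functions are monotone, so $\eps_f\le1/2$. We say that $f$ is \emph{$\alpha$-far} from monotone if $\eps_f\ge\alpha$. A \emph{$c$-approximation algorithm} receives $\alpha$ and oracle access to such a function, and with probability at least $2/3$ outputs a number between $\eps_f$ and $c\cdot\eps_f$. It is \emph{nonadaptive} if its queries do not depend on the answers.

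\begin{definition}[Edges and decreasing edges]\label{def:edges}
For $x\in\cube$ and $i\in[n]$, let $x^{(i)}$ be $x$ with coordinate $i$ flipped. The pair $\{x,x^{(i)}\}$ is an \emph{$i$-edge}. Its \emph{lower} endpoint is the one with coordinate $i$ equal to $0$, and the other endpoint is \emph{upper}. An edge is \emph{decreasing} in $f$ if $f$ is $1$ on its lower endpoint and $0$ on its upper endpoint. We write $E_f$ for the set of these edges and $d(x)$ for the number of them that contain $x$.
\end{definition}

A function is monotone exactly when it has no decreasing edge. Estimating $|E_f|$ gives an $O(n)$-approximation with $\mathrm{poly}(n,1/\alpha)$ queries~\cite{GGLRS00,DGLRRS99,FR10}. Pallavoor, Raskhodnikova, and Waingarten~\cite{PRW22} lowered the ratio to $\widetilde O(\sqrt n)$; their analysis gives $O(\sqrt{n\log n})$. It builds on the robust directed isoperimetric inequality of Khot, Minzer, and Safra~\cite{KMS18}.

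\subsection{Our Contributions}

We give simpler proofs of both the approximation theorem and the inequality behind it. No cited result is used in the proofs. The only outside tools are the Cauchy--Schwarz and Chebyshev inequalities.

\subsubsection{The Approximation Theorem}

The following statement implies the main theorem of~\cite{PRW22} (Theorem~1.2 there) and removes the logarithmic factor from its ratio.

\begin{theorem}[Approximation Algorithm]\label{thm:alg}
For every $\alpha\in(0,1/2)$ and every $f\colon\cube\to\{0,1\}$ that is $\alpha$-far from monotone, Algorithm~\ref{alg:main} makes $O(n^{5/2}/\alpha)$ nonadaptive queries to $f$, and with probability at least $2/3$ its output $\epshat$ satisfies
\[
\eps_f\le\epshat\le14\sqrt n\cdot\eps_f .
\]
\end{theorem}

The algorithm gives each decreasing edge $\{x,y\}$ the weight $1/\max\{d(x),d(y)\}$ and estimates the total weight by sampling. The weights form a fractional matching, so their total is at most $\eps_f2^n$. The next theorem shows that the total is also $\Omega(\eps_f2^n/\sqrt n)$.

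\subsubsection{The Robust Directed Isoperimetric Inequality}

\begin{theorem}[Isoperimetric Inequality]\label{thm:iso}
Let $f\colon\cube\to\{0,1\}$. Assign each decreasing edge of $f$ to one of its two endpoints in an arbitrary way, and let $a(x)$ be the number of edges assigned to $x$. Then
\[
\eps_f\cdot2^n\le\pi\sum_{x\in\cube}\sqrt{a(x)} .
\]
\end{theorem}

This is Theorem~1.9 of~\cite{KMS18}, where the assignment is described as a red/blue coloring of the edges. It was proved there with a logarithmic loss, and in~\cite{PRW22} with an unspecified constant in place of $\pi$. Assigning every edge to its lower endpoint gives the non-robust inequality, \cite[Theorem~1.3]{PRW22}.

To prove Theorem~\ref{thm:iso}, we go through the dimensions in a random order, and in each dimension we swap the values on all currently decreasing edges. The final function is monotone, and its distance from $f$ is controlled by the swaps that occur on edges of $E_f$. We then bound the expected number of swaps \emph{at each vertex separately}. The key observation is that if switching dimension $i$ last changes the value at $x$, then inserting this switch at any earlier position also changes the final value at $x$. Swap probabilities at $x$ are therefore bounded by the influences of a unate function, and any $k$ such influences sum to $O(\sqrt k)$.

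\subsection{Comparison to Earlier Proofs}

The proof of Theorem~\ref{thm:iso} in~\cite{KMS18,PRW22} has three stages. A split operator first turns $f$ into a unate function of $2n$ variables, and a case analysis shows that the colored objective does not increase. A robust version of Talagrand's undirected inequality~\cite{Tal93} is then applied. Finally, the argument is repeated on random restrictions at every dyadic density, and the resulting bounds are telescoped. Black, Chakrabarty, and Seshadhri~\cite{BCS23} extended this proof to hypergrids, replacing the case analysis by majorization and keeping the other two stages. We know of no other proof of the robust inequality.

Our proof needs none of these stages. Because our bound holds at every vertex, we never follow an objective or a coloring through the switches. The assignment of edges appears only in the last line, so robustness takes no extra work.

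The step from the inequality to the algorithm is also shorter. The algorithm of~\cite{PRW22} estimates $|E_f|$ and the sizes of random matchings at $O(\log n)$ scales. It is analyzed by sorting the vertices into $O(\log^2n)$ buckets, and it gives a tolerant tester that must then be converted to an estimator. We estimate one expectation.

\subsection{Previous Work}

Several of our ingredients come from earlier papers. The switch operator, and the fact that switching every dimension yields a monotone function, are from~\cite{GGLRS00,DGLRRS99}. Switching a random set of dimensions in a random order is an idea of~\cite{KMS18}. The value at a fixed point, viewed as a function of the switched set, is the \emph{tracker function} of~\cite{BCS23}, and its unateness is implicit in~\cite{KMS18}. Our bound on its influences is the standard biased level-1 calculation (see~\cite{OD14}). Estimates of this type, integrated over a noise parameter, give the known short proofs of undirected isoperimetric inequalities~\cite{BL08,IVV20,EKLM25}. What we believe to be new is the comparison of swap probabilities with these influences, and the resulting bound at each vertex (Lemma~\ref{lem:swaps}).

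In Section~\ref{sec:alg}, assigning an edge to its endpoint of larger degree and then applying Cauchy--Schwarz follows~\cite{PRW22}. Fractional matchings with inverse-degree weights were used by McGregor and Vorotnikova~\cite{MV16} to estimate matching size in data streams.

Chakrabarty and Seshadhri, who proved the directed Margulis inequality~\cite{CS16}, have proposed deriving Theorem~\ref{thm:iso} from conjectures about flows in the hypercube~\cite{CS25}. Our swap probabilities form a flow, although we do not address those conjectures. The real-valued extensions of Theorem~\ref{thm:iso} in~\cite{BKR24,CCRSW25} are reductions to the Boolean case. A directed $L^2$ Poincar\'e inequality was proved by Ferreira Pinto Jr.~\cite{Fer24} with a directed heat flow.

The exponent $1/2$ in Theorem~\ref{thm:alg} is optimal: for each constant $\kappa\in(0,1/2)$, a nonadaptive $n^{1/2-\kappa}$-approximation needs exponentially many queries in $n^\kappa$~\cite{PRW22}. That lower bound is a separate result, which we neither use nor reprove.

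\section{The Algorithm and Its Analysis}\label{sec:alg}

In this section, we derive Theorem~\ref{thm:alg} from Theorem~\ref{thm:iso}. Random variables are set in boldface.

\begin{definition}[Weights and loads]\label{def:load}
The \emph{weight} of an edge $e=\{x,y\}\in E_f$ is $w(e)=1/\max\{d(x),d(y)\}$. The \emph{load} of a point $x$ and the average load are
\[
\load(x)=\sum_{e\in E_f:\,x\in e}w(e)
\qquad\text{and}\qquad
\mu=\E_{\bx\sim\cube}[\load(\bx)] .
\]
\end{definition}

The sum defining $\load(x)$ has $d(x)$ terms, each at most $1/d(x)$, so $\load(x)\in[0,1]$. It is determined by the values of $f$ within Hamming distance $2$ of $x$.

\begin{algorithm}[ht]
\caption{$\texttt{AverageLoad}(\alpha,f)$}\label{alg:main}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\DontPrintSemicolon
\Input{A lower bound $\alpha$ on $\eps_f$, and an oracle for $f\colon\cube\to\{0,1\}$.}
\Output{An estimate of $\eps_f$.}
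\BlankLine
Draw $t=\lceil27\sqrt n/\alpha\rceil$ independent uniform points $\bz_1,\dots,\bz_t\in\cube$.\;
Query $f$ on every point within Hamming distance $2$ of one of them.\;
Compute $\muhat=\frac1t\sum_{k=1}^t\load(\bz_k)$.\;
\Return{$\epshat=\min\{\pi\sqrt{2n}\cdot\muhat,\ 1/2\}$.}
\end{algorithm}

\begin{lemma}[Key Lemma]\label{lem:key}
Every $f\colon\cube\to\{0,1\}$ satisfies $\ \mu/2\le\eps_f\le\pi\sqrt{n/2}\cdot\mu$.
\end{lemma}

We first show that the lemma implies the theorem, and prove it in Section~\ref{sec:key}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The algorithm chooses its $O(n^2t)=O(n^{5/2}/\alpha)$ queries before seeing any answer. Loads lie in $[0,1]$, so the variance of $\load(\bz_k)$ is at most its mean $\mu$. Lemma~\ref{lem:key} gives $\mu\ge\alpha/(\pi\sqrt{n/2})$. By Chebyshev's inequality,
\[
\Pr\big[|\muhat-\mu|>\mu/2\big]\le\frac4{t\mu}\le\frac{4\pi}{27\sqrt2}<\frac13 .
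\]
When $\mu/2\le\muhat\le3\mu/2$, Lemma~\ref{lem:key} yields
\[
\eps_f\le\pi\sqrt{2n}\cdot\muhat\le3\pi\sqrt{2n}\cdot\eps_f\le14\sqrt n\cdot\eps_f .
\]
Since $\eps_f\le1/2$, the same bounds hold for $\epshat$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Let $W=\sum_{e\in E_f}w(e)$. Each edge contributes to two loads, so $W=\mu2^n/2$.

Let $C$ be the set of $\eps_f2^n$ points on which $f$ differs from a closest monotone function. Every decreasing edge has an endpoint in $C$. Hence $W\le\sum_{x\in C}\load(x)\le\eps_f2^n$, which is the first inequality.

For the second, assign each decreasing edge to its endpoint with the larger value of $d$, breaking ties arbitrarily, and let $a(x)$ count the edges assigned to $x$. In the sums below, $x$ ranges over the points with $d(x)>0$. An edge assigned to $x$ has weight $1/d(x)$, and every weight is at least $1/n$. Therefore,
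\[
\sum_x\frac{a(x)}{d(x)}=W
\qquad\text{and}\qquad
\sum_xd(x)=2|E_f|\le2nW .
\]
By Theorem~\ref{thm:iso} and the Cauchy--Schwarz inequality,
\[
\eps_f2^n\le\pi\sum_x\sqrt{a(x)}
\le\pi\sqrt{\sum_x\frac{a(x)}{d(x)}}\cdot\sqrt{\sum_xd(x)}
\le\pi\sqrt{2n}\cdot W=\pi\sqrt{n/2}\cdot\mu2^n .
\]
This proves Lemma~\ref{lem:key}.\qed

\section{The Isoperimetric Inequality via Random Switching}\label{sec:iso}

It remains to prove Theorem~\ref{thm:iso}. Fix $f\colon\cube\to\{0,1\}$.

\begin{definition}[Switching]\label{def:switch}
For a Boolean function $h$ and a dimension $i$, let $\switch_i[h]$ be the result of exchanging the two values on each decreasing $i$-edge of $h$. Equivalently,
\[
\switch_i[h](x)=
\begin{cases}
\min\{h(x),h(x^{(i)})\}&\text{if }x_i=0,\\
\max\{h(x),h(x^{(i)})\}&\text{if }x_i=1.
\end{cases}
\]
For an ordering $\sigma$ of $[n]$ and a set $A\subseteq[n]$, let $f_{\sigma,A}$ be the function obtained from $f$ by applying $\switch_j$ for all $j\in A$, in the order given by $\sigma$.
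\end{definition}

The first lemma says that switching dimension $i$ at its place in $\sigma$ has at least as strong an effect as switching it last.

\begin{lemma}\label{lem:order}
Let $\sigma$ be an ordering of $[n]$, let $i\in[n]$, and let $A\subseteq[n]\setminus\{i\}$. For every $i$-edge with lower endpoint $u$ and upper endpoint $v$,
\[
f_{\sigma,A\cup\{i\}}(u)\le\min\{f_{\sigma,A}(u),f_{\sigma,A}(v)\}
\quad\text{and}\quad
f_{\sigma,A\cup\{i\}}(v)\ge\max\{f_{\sigma,A}(u),f_{\sigma,A}(v)\}.
\]
\end{lemma}

\begin{proof}
Write a function on $\cube$ as the pair of its restrictions to $x_i=0$ and $x_i=1$, both viewed as functions of the other $n-1$ coordinates. A switch $\switch_j$ with $j\ne i$ acts on the two members of the pair separately, by the same rule.

Let $(h_0,h_1)$ be the result of applying to $f$ the switches of the elements of $A$ that precede $i$ in $\sigma$. Let $T$ be the composition, in order, of the switches of the remaining elements of $A$. Then
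\[
f_{\sigma,A}=\big(T[h_0],\,T[h_1]\big)
\qquad\text{and}\qquad
f_{\sigma,A\cup\{i\}}=\big(T[\min\{h_0,h_1\}],\,T[\max\{h_0,h_1\}]\big).
\]
Switches are built from $\min$ and $\max$, so $T$ preserves pointwise inequalities between functions. Thus $T[\min\{h_0,h_1\}]\le T[h_b]\le T[\max\{h_0,h_1\}]$ for both $b\in\{0,1\}$, as claimed.
\end{proof}

Taking $A=[n]\setminus\{i\}$ for each $i$ shows that $f_{\sigma,[n]}$ has no decreasing edge, so it is monotone.

Now switch all $n$ dimensions of $f$ in a uniformly random order $\bsigma$. Say that an $i$-edge is \emph{swapped} if it is decreasing in the current function just before $\switch_i$ is applied. Let $q(e)$ be the probability that the edge $e$ is swapped.

\begin{lemma}[Few Swaps at Each Vertex]\label{lem:swaps}
For every $x\in\cube$ and every $J\subseteq[n]$,
\[
\sum_{i\in J}q\big(\{x,x^{(i)}\}\big)\le\frac\pi2\sqrt{|J|}.
\]
\end{lemma}

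\begin{proof}
Let $e_i=\{x,x^{(i)}\}$ and $s_i=2x_i-1$. For $p\in(0,1)$, let $\bA\subseteq[n]$ contain each dimension independently with probability $p$, and let $\brho$ be a uniformly random ordering of $[n]$, independent of $\bA$. Define
\[
q_i(p)=\Pr\big[e_i\text{ is decreasing in }f_{\brho,\bA\setminus\{i\}}\big].
\]
We can generate $\bsigma$ by giving the dimensions independent uniform times $\btau_1,\dots,\btau_n\in[0,1]$ and listing them by increasing time. Given $\btau_i=p$, every other dimension precedes $i$ independently with probability $p$, and those that do are in uniformly random order. So the function just before $\switch_i$ is applied is then distributed as $f_{\brho,\bA\setminus\{i\}}$. Consequently,
\begin{equation}\label{eq:integral}
q(e_i)=\int_0^1q_i(p)\,dp .
\end{equation}

Fix $p$. By Lemma~\ref{lem:order}, the quantity $s_i\big(f_{\brho,\bA\cup\{i\}}(x)-f_{\brho,\bA\setminus\{i\}}(x)\big)$ is always nonnegative, and it equals $1$ whenever $e_i$ is decreasing in $f_{\brho,\bA\setminus\{i\}}$. (Use the first inequality of the lemma if $x_i=0$, and the second if $x_i=1$.) Hence,
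\begin{equation}\label{eq:influence}
q_i(p)\le s_i\cdot\E\big[f_{\brho,\bA\cup\{i\}}(x)-f_{\brho,\bA\setminus\{i\}}(x)\big].
\end{equation}
Put $\bG=f_{\brho,\bA}(x)-\frac12$ and $\bZ_i=\mathbf 1[i\in\bA]-p$. Averaging first over whether $i\in\bA$ gives
\begin{equation}\label{eq:correlation}
\E[\bG\bZ_i]=p(1-p)\cdot\E\big[f_{\brho,\bA\cup\{i\}}(x)-f_{\brho,\bA\setminus\{i\}}(x)\big].
\end{equation}
We have $|\bG|=\frac12$, and the variables $s_i\bZ_i$ are independent with mean $0$ and variance $p(1-p)$. By \eqref{eq:influence}, \eqref{eq:correlation}, and the Cauchy--Schwarz inequality,
\[
\sum_{i\in J}q_i(p)
\le\frac1{p(1-p)}\,\E\Big[\bG\sum_{i\in J}s_i\bZ_i\Big]
\le\frac1{p(1-p)}\cdot\frac12\sqrt{|J|\,p(1-p)}
=\frac{\sqrt{|J|}}{2\sqrt{p(1-p)}} .
\]
The lemma now follows from \eqref{eq:integral}, because $\int_0^1dp/\sqrt{p(1-p)}=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
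Let $X=f^{-1}(1)$. Fix an ordering $\sigma$ and let $g=f_{\sigma,[n]}$. Each swap moves a $1$ from the lower endpoint of an edge to the upper endpoint. The total number of $1$s is preserved, so $g$ differs from $f$ on exactly $2N$ points, where $N=|X\cap g^{-1}(0)|$ is the net number of $1$s that leave $X$.

A swap moves a $1$ out of $X$ only if the lower endpoint of its edge is in $X$ and the upper endpoint is not, that is, only if the edge belongs to $E_f$. No edge is swapped twice, so $N$ is at most the number of swapped edges in $E_f$. Since $g$ is monotone, $\eps_f2^n\le2N$.

Now average over $\sigma$, group the edges of $E_f$ by the endpoint to which they are assigned, and apply Lemma~\ref{lem:swaps} to each group:
\[
\eps_f2^n\le2\sum_{e\in E_f}q(e)
=2\sum_{x\in\cube}\ \sum_{e\text{ assigned to }x}q(e)
\le\pi\sum_{x\in\cube}\sqrt{a(x)} .\qedhere
\]
\end{proof}

\end{document}
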